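\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\vol}{vol}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title{Formality of twisted connected sum $G_2$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for a twisted connected sum $G_2$-manifold to be formal. It involves only the cup products of the two building blocks and the intersection form of the K3 surface, and it holds for every perpendicular matching. In contrast, we construct a non-formal twisted connected sum with $b_2=4$, the least value possible for a non-formal simply connected compact manifold with holonomy $G_2$. We also construct a non-formal example whose matching is orthogonal.
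\end{abstract}

\maketitle

\section{Introduction}

A Riemannian $7$-manifold has holonomy contained in $G_2$ if it carries a parallel $3$-form $\varphi$ whose stabilizer at each point is $G_2$. Such a metric is Ricci flat. In this note, a \emph{$G_2$-manifold} is a simply connected compact $7$-manifold with holonomy equal to $G_2$. The first ones were found by Joyce, by resolving flat orbifolds \cite{Joyce}.

Most known examples are \emph{twisted connected sums}, introduced by Kovalev \cite{Kovalev} and developed by Kovalev and Lee \cite{KL} and by Corti, Haskins, Nordstr\"om and Pacini \cite{CHNP1,CHNP2}. One starts from two projective threefolds $Z_\pm$ fibred by K3 surfaces, called building blocks, and matches a fibre of $Z_+$ with a fibre of $Z_-$ by a hyperk\"ahler rotation. The images of $H^2(Z_\pm)$ are then two sublattices $N_\pm$ of the K3 lattice. The matching is \emph{perpendicular} if $N_+\perp N_-$. More generally, it is \emph{orthogonal} if the orthogonal projections onto their real spans commute. Perpendicular matchings are the easiest to arrange, and they account for the great majority of the examples.

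Compact K\"ahler manifolds are formal \cite{DGMS}, and so are positive quaternionic K\"ahler manifolds \cite{AK}. It was conjectured that all simply connected compact manifolds of special holonomy are formal \cite[Conjecture 2]{AK}. Improving a result of Cavalcanti \cite{Cav}, Crowley and Nordstr\"om \cite{CN1} proved this for $G_2$-manifolds with $b_2\leq 3$. Amann and Taimanov \cite{AT} verified it for one of Joyce's examples. However, Mart\'in-Merch\'an \cite{MM} found a non-formal $G_2$-manifold, with $b_2=11$, by resolving a flat orbifold, and Bazaikin \cite{Baz} has recently given a counterexample with holonomy $\mathrm{Spin}(7)$.

Two questions are left by these works. As pointed out in \cite{MM}, the formality of the twisted connected sums with $b_2\geq4$ had not been addressed. Also, the least second Betti number of a non-formal $G_2$-manifold was, to our knowledge, only known to lie between $4$ and $11$. We answer both questions. Theorem \ref{th:criterion} below reduces the formality of an arbitrary twisted connected sum to linear algebra, and it has the following consequence.

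\begin{theorem}\label{th:formal}
Every twisted connected sum with perpendicular matching is formal.
\end{theorem}

The hypothesis cannot be dropped, nor weakened to orthogonality.

\begin{theorem}\label{th:nonformal}
There are twisted connected sum $G_2$-manifolds with a non-zero triple Massey product and
\begin{enumerate}
\item[(a)] $b_2=4$, $b_3=69$;
\item[(b)] $b_2=5$, $b_3=70$, and orthogonal matching.
\end{enumerate}
In particular, the least second Betti number of a non-formal $G_2$-manifold is four.
\end{theorem}

The method has a parallel in the work of Fern\'andez, Ivanov and Mu\~noz \cite{FIM} on $3$-Sasakian $7$-manifolds. Such a manifold is an $S^3$-bundle over a $4$-orbifold. A product of two classes of degree $2$ has a primitive given by the volume form of the fibre, and so Massey products can be read off from the intersection form of the base. A twisted connected sum is not a bundle of this kind, but its neck is a trivial $T^2$-bundle over a K3 surface. We show that the relevant part of each primitive is an angular form of the torus times a class of the K3 surface. The Massey products are then again intersection numbers on a $4$-dimensional base.

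Our examples use three ideas from the literature. The blocks are obtained from pencils with reducible base locus, as in \cite{CHNP1}. The lattices are glued by a pairing of rank one, as in \cite{CN2}. Finally, as in \cite{MM}, the Massey product is a linking number between classes with disjoint supports.

\section{Formal manifolds and Massey products}

Here we collect what we need from \cite{DGMS,CN1}. Cohomology has real coefficients unless otherwise stated.

A manifold $M$ is \emph{formal} if its de Rham algebra and the algebra $(H^*(M),0)$ have the same minimal model. Let $a_1,a_2,a_3\in H^2(M)$ be represented by forms $\alpha_1,\alpha_2,\alpha_3$ with $\alpha_1\wedge\alpha_2=dU$ and $\alpha_2\wedge\alpha_3=dU'$. Their \emph{triple Massey product} is
$$
\langle a_1,a_2,a_3\rangle=[\alpha_1\wedge U'-U\wedge\alpha_3]\in
\frac{H^5(M)}{a_1H^3(M)+a_3H^3(M)}\,.
$$
All such products vanish on a formal manifold.

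Now let $M$ be a simply connected compact oriented $7$-manifold, and put $H=H^2(M)$. Choose a linear map $\alpha\colon H\to\Omega^2(M)$ which sends each class to a closed form representing it, and extend $\alpha$ multiplicatively to $\Sym^2H$. Let $E\subset\Sym^2H$ be the kernel of the cup product. For $p,q\in E$, set
\begin{equation}\label{eq:Lambda}
\Lambda(p,q)=\int_M U\wedge\alpha(q),\qquad\text{where } dU=\alpha(p).
\end{equation}
By Stokes' theorem, $\Lambda$ is symmetric and does not depend on $U$. Its restriction to the kernel of $\Sym^2E\to\Sym^4H$ does not depend on $\alpha$ either, and is called the \emph{Bianchi--Massey tensor}.

\begin{theorem}[\cite{CN1}]\label{th:CN}
The manifold $M$ is formal if and only if its Bianchi--Massey tensor vanishes, that is, if and only if there is a linear map $\mu\colon\Sym^4H\to\RR$ with $\Lambda(p,q)=\mu(pq)$ for all $p,q\in E$. If $M$ is a $G_2$-manifold with $b_2(M)\leq3$, then it is formal.
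\end{theorem}

In our examples, non-formality will be detected directly.

\begin{lemma}\label{lem:massey}
Let $a_1,\dots,a_4\in H$ satisfy $\alpha(a_2a_3)=0$ and $a_1a_2,\,a_3a_4,\,a_1a_4\in E$. If $\Lambda(a_1a_2,a_3a_4)\neq0$, then $\langle a_1,a_2,a_3\rangle\neq0$.
\end{lemma}

\begin{proof}
Take $U'=0$. The product is represented by $-U\wedge\alpha(a_3)$, whose pairing with $a_4$ is $-\Lambda(a_1a_2,a_3a_4)$. The class $a_4$ annihilates $a_1H^3(M)+a_3H^3(M)$.
\end{proof}

\section{Formality of twisted connected sums}

We first describe the construction, following \cite{CHNP2}. A \emph{building block} is a smooth projective threefold $Z$ with a morphism $f\colon Z\to\PP^1$ such that:
\begin{itemize}
\item $S=f^*(\infty)$ is a smooth K3 surface, $S\sim-K_Z$, and $-K_Z$ is primitive;
\item the image $N$ of $H^2(Z;\ZZ)$ in $H^2(S;\ZZ)$ is primitive;
\item $H^3(Z;\ZZ)$ is torsion-free.
\end{itemize}
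Then $V=Z\setminus S$ is simply connected and $H^2(V)=H^2(Z)/\langle S\rangle$. We denote by $K$ the kernel of the induced map $H^2(V)\to H^2(S)$, and by $\langle\,,\rangle$ the intersection form of $S$. We also write $N$ for its real span.

A \emph{matching} of two blocks $Z_\pm$ consists of a hyperk\"ahler structure $(\omega^I,\omega^J,\omega^K)$ on a K3 manifold $S$, together with isomorphisms $S_+\cong(S,I)$ and $S_-\cong(S,J)$, such that $[\omega^I]$ and $[\omega^J]$ are restrictions of K\"ahler classes of $Z_+$ and $Z_-$, respectively.

Trivialize $f_\pm$ smoothly near the closure of a small disc $\Delta$ around $\infty$. The end $S\times(\Delta\setminus\{\infty\})$ of $V_\pm$ has an outward coordinate $s_\pm\in\RR$ and an angle $\theta_\mp\in\RR/\ZZ$, chosen so that its orientation is $ds_\pm\wedge d\theta_\mp\wedge\vol_S$. Let $M_\pm=S^1\times V_\pm$, with coordinate $\theta_\pm$ on the circle and orientation $d\theta_\pm\wedge\vol_{V_\pm}$. The \emph{twisted connected sum} $M=M_+\cup M_-$ is obtained by identifying the two ends through $s_-=-s_+$, as the names of the angles indicate. The two orientations agree on the neck $M_+\cap M_-=S\times\RR\times T^2$.

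\begin{theorem}[\cite{Kovalev,HHN,CHNP2}]\label{th:TCS}
For any matching, $M$ is simply connected and admits metrics with holonomy $G_2$. Moreover,
\begin{align*}
b_3(M)={}&23-\dim(N_++N_-)+\dim(N_+\cap N_-^\perp)+\dim(N_-\cap N_+^\perp)\\
&+b_3(Z_+)+b_3(Z_-)+\dim K_++\dim K_- .
\end{align*}
\end{theorem}

The map $H^1(M_+)\oplus H^1(M_-)\to H^1(M_+\cap M_-)$ is an isomorphism. So, by the Mayer--Vietoris sequence, $H=H^2(M)$ is the space of pairs of classes on $V_+$ and $V_-$ with the same restriction to $S$. It contains $K_+\oplus K_-$, with quotient $N_+\cap N_-$. Choose linear lifts $H\to H^2(Z_\pm)$, $a\mapsto a_\pm$, with $a_\pm=0$ for $a\in K_\mp$. They induce maps $\Sym^2H\to H^4(Z_\pm)$, $p\mapsto p_\pm$.

Call a closed $2$-form on $Z_\pm$ \emph{adapted} if on $S\times\Delta$ it is pulled back from $S$. Every class has an adapted representative, whose restriction to $S$ can be prescribed within its cohomology class. Represent $a_\pm$ by adapted forms $\alpha_\pm(a)$ which depend linearly on $a$, have the same restriction $\alpha_S(a)$ to $S$, and satisfy $\alpha_\pm(a)=0$ for $a\in K_\mp$. Their pull-backs to $M_\pm$ glue to a representative $\alpha(a)$ of $a$. We use this map $\alpha$ in \eqref{eq:Lambda}. Note that
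\begin{equation}\label{eq:disjoint}
\alpha(ab)=0\qquad\text{for } a\in K_+,\ b\in K_-.
\end{equation}

\begin{proposition}\label{prop:key}
An element $p\in\Sym^2H$ lies in $E$ if and only if there are $\xi_+(p)\in N_+$ and $\xi_-(p)\in N_-$ such that
\begin{equation}\label{eq:xi}
\int_{Z_\pm}p_\pm\, n=\langle\xi_\mp(p),n|_S\rangle\qquad\text{for all } n\in H^2(Z_\pm).
\end{equation}
For $p,q\in E$, and any choice of these classes,
\begin{equation}\label{eq:formula}
\Lambda(p,q)=\langle\xi_+(p),\xi_-(q)\rangle+\langle\xi_-(p),\xi_+(q)\rangle .
\end{equation}
\end{proposition}

\begin{proof}
Let $\chi_++\chi_-=1$ be a partition of unity subordinate to $M_\pm$, depending only on $s_+$ on the neck. As a function on $V_\pm$, $\chi_\mp$ rises from $0$ to $1$ along the end. Forms with compact support in $V_\pm$ are regarded as forms on $M$, by pull-back and extension by zero.

We start with three observations. First, for a closed $2$-form $\xi$ on $S$, the closed form $\tau_\pm(\xi)=d\chi_\mp\wedge d\theta_\mp\wedge\xi$ has compact support in $V_\pm$, and
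\begin{equation}\label{eq:tau}
\int_{V_\pm}\tau_\pm(\xi)\wedge\nu=\langle[\xi],[\nu|_S]\rangle
\end{equation}
for every adapted form $\nu$ on $Z_\pm$. Second, adapted forms span $H^2(V_\pm)$. So, by Poincar\'e duality, a closed compactly supported $4$-form on $V_\pm$ which pairs to zero with all of them has a compactly supported primitive. Third, for $q\in\Sym^2H$, $\gamma\in\Omega^3_c(V_\pm)$ and $\nu$ adapted,
\begin{equation}\label{eq:int}
\gamma\wedge\alpha(q)=0,\qquad
\int_M\chi_\pm\, d\theta_\pm\wedge\nu\wedge\alpha(q)=\int_{Z_\pm}q_\pm\,[\nu].
\end{equation}
Indeed, $\gamma\wedge\alpha(q)$ is a $7$-form pulled back from $V_\pm$. Also, $\nu\wedge\alpha_\pm(q)$ vanishes on $S\times\Delta$, where it is a $6$-form pulled back from $S$, so the factor $\chi_\pm$ has no effect.

Suppose that $p\in E$. Take $n\in H^2(Z_+)$ with $n|_S\perp N_-$, and an adapted representative $\nu$. By \eqref{eq:tau}, $\tau_-(\nu|_S)=d\gamma$ for some $\gamma\in\Omega_c^3(V_-)$. Thus $\chi_+d\theta_+\wedge\nu-\gamma$ is a closed form on $M$. Its product with the exact form $\alpha(p)$ has integral zero, so $\int_{Z_+}p_+n=0$ by \eqref{eq:int}. Hence the functional $n\mapsto\int_{Z_+}p_+n$ vanishes on the kernel of the map $H^2(Z_+)\to N_-^*$ given by the intersection form. It is therefore given by an element $\xi_-(p)\in N_-$. The same argument produces $\xi_+(p)$.

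Conversely, assume \eqref{eq:xi}. Taking $n=[S]$, which restricts to zero on $S$, we get $\int_S\alpha_S(p)=0$. So $\alpha_S(p)=d\sigma$ for some $\sigma\in\Omega^3(S)$. Let $\nu_\pm$ be an adapted form on $Z_\pm$ whose restriction to $S$ represents $\xi_\pm(p)$, and put
$$
R_\pm=\alpha_\pm(p)-d(\chi_\mp\sigma)-\tau_\pm(\nu_\mp|_S).
$$
This form is closed and has compact support in $V_\pm$. Since $\chi_\mp\sigma$ extends smoothly to $Z_\pm$, equations \eqref{eq:xi} and \eqref{eq:tau} show that $R_\pm$ pairs to zero with every adapted form. So $R_\pm=d\gamma_\pm$, with $\gamma_\pm\in\Omega^3_c(V_\pm)$. On the neck we have $\alpha(p)=d(\chi_+\sigma)+d(\chi_-\sigma)$, and hence, on all of $M$,
$$
R_++R_-=\alpha(p)-\tau_+(\nu_-|_S)-\tau_-(\nu_+|_S).
$$
It follows that $\alpha(p)=dU$, where
$$
U=\gamma_++\gamma_-+\chi_+\,d\theta_+\wedge\nu_++\chi_-\,d\theta_-\wedge\nu_- .
$$
Thus $p\in E$. Finally, for $q\in E$, \eqref{eq:int} gives
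$$
\Lambda(p,q)=\int_{Z_+}q_+[\nu_+]+\int_{Z_-}q_-[\nu_-],
$$
and applying \eqref{eq:xi} to $q$ we obtain \eqref{eq:formula}.
\end{proof}

\begin{theorem}\label{th:criterion}
A twisted connected sum $M$ is formal if and only if
$$
\sum_i\big(\langle\xi_+(p_i),\xi_-(q_i)\rangle+\langle\xi_-(p_i),\xi_+(q_i)\rangle\big)=0
$$
whenever $p_i,q_i\in\Sym^2H$ satisfy \eqref{eq:xi} and $\sum_i p_iq_i=0$ in $\Sym^4H$. If $N_+\cap N_-=0$, then $M$ is formal if and only if the form \eqref{eq:formula} vanishes identically.
\end{theorem}

\begin{proof}
The first assertion follows from Theorem \ref{th:CN} and Proposition \ref{prop:key}.

If $N_+\cap N_-=0$, then $H=K_+\oplus K_-$, and $p_\pm$ depends only on the component of $p$ in $\Sym^2K_\pm$. So \eqref{eq:xi} gives $E=E_+\oplus K_+K_-\oplus E_-$, with $E_\pm\subset\Sym^2K_\pm$. We may take $\xi_\pm=0$ on $E_\pm\oplus K_+K_-$. Thus $\Lambda$ is determined by its values on $E_+\times E_-$, and it vanishes on $K_+K_-\times K_+K_-$. If $M$ is formal, the map $\mu$ of Theorem \ref{th:CN} therefore vanishes on
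$$
(K_+K_-)\cdot(K_+K_-)=\Sym^2K_+\cdot\Sym^2K_-,
$$
and so $\Lambda=0$. The converse is clear.
\end{proof}

\noindent{\bf Proof of Theorem \ref{th:formal}.}
If $N_+\perp N_-$, both terms of \eqref{eq:formula} vanish, and Theorem \ref{th:criterion} applies. \hfill$\square$

\subsection*{Non-formal twisted connected sums}
We treat the two cases of Theorem \ref{th:nonformal} together. Let $Y$ be $\PP^1\times\PP^2$ in case (a), and the flag manifold in $\PP^2\times\PP^2$ in case (b). Let $e_1,e_2$ be the hyperplane classes of the two factors, and put $A=e_1+e_2$. We decompose $-K_Y=D_1+D_2+D_3$ as follows. The last column is the Gram matrix of $N=\ZZ e_1\oplus\ZZ e_2$ on an anticanonical surface.
$$
\begin{array}{c|c|ccc|c}
 &(e_1^3,\ e_1^2e_2,\ e_1e_2^2,\ e_2^3)&D_1&D_2&D_3&N\\ \hline
\text{(a)}&(0,0,1,0)&2e_2&e_1&A&\left(\begin{smallmatrix}0&3\\3&2\end{smallmatrix}\right)\\[3pt]
\text{(b)}&(0,1,1,0)&e_1&e_2&A&\left(\begin{smallmatrix}2&4\\4&2\end{smallmatrix}\right)
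\end{array}
$$
Define $\lambda\colon N\to\ZZ$ by $\lambda(e_1)=1$ and $\lambda(e_2)=-1$, so that $\lambda(A)=0$.

\begin{lemma}\label{lem:block}
Every smooth surface $S\in|-K_Y|$ is the fibre at infinity of a building block $Z$ with the following properties.
\begin{enumerate}
\item[i)] The image of $H^2(Z;\ZZ)$ in $H^2(S;\ZZ)$ is $N$, $\dim K=2$ and $b_3(Z)=22$.
\item[ii)] The class $A|_S$ is the restriction of a K\"ahler class of $Z$.
\item[iii)] There are $u,v\in H^2(Z)$ with $u|_S=v|_S=0$ and
$$
\int_Z u\,v\,n=-6\lambda(n|_S)\qquad\text{for all } n\in H^2(Z).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
The three classes $D_i$ are base point free. Choose general divisors in them, denoted by the same letters, so that $S+D_1+D_2+D_3$ has simple normal crossings. The smooth curves $C_i=S\cap D_i$ are connected, being ample on $S$ or, for $C_2$ in case (a), a plane cubic. By adjunction their genera are $5,1,5$ in case (a), and $2,2,7$ in case (b).

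Blow up $C_1$, then the proper transform of $C_2$, and then that of $C_3$. Call the result $Z$, and let $F_i$ be the total transform of the $i$-th exceptional divisor. The surface $S$ lifts isomorphically to $Z$, with primitive class $-K_Y-\sum F_i=-K_Z$. The $i$-th blow-up separates $S$ from $D_i$, whose proper transform $\widetilde D_i$ has class $D_i-F_i$. So $S$ and $\widetilde D_1+\widetilde D_2+\widetilde D_3$ are disjoint and linearly equivalent, and they span a pencil $f\colon Z\to\PP^1$.

The classes $e_1,e_2,S$, $x=\widetilde D_1$ and $y=\widetilde D_2$ form a basis of $H^2(Z;\ZZ)$, and the last three restrict to zero on $S$. The lattice $N$ is primitive by the Lefschetz theorem, and $H^3(Z;\ZZ)=\bigoplus H^1(C_i;\ZZ)$. So $Z$ is a building block and i) holds.

If $\omega$ is a K\"ahler class before the $i$-th blow-up, then $\omega-\varepsilon F_i$ is K\"ahler after it, for small $\varepsilon>0$. So is $\omega+\varepsilon(D_i-F_i)$, because $D_i$ is nef, and this class has the same restriction to $S$ as $\omega$. Starting from $\omega=A$, we obtain ii).

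For iii), note that $\widetilde D_1\cong D_1$, while $\widetilde D_2$ is the blow-up of $D_2$ at the $D_1D_2(-K_Y)$ points of $C_1\cap D_2$. Since $K_Z$ is trivial on these surfaces, each of them has normal bundle equal to its canonical bundle. Thus $x$ and $y$ restrict on $\widetilde D_1$ to $-(D_2+D_3)$ and $D_2$, respectively, and $y^3=K_{\widetilde D_2}^2$. For $n\in H^2(Y)$ we get
\begin{gather*}
x^3=D_1(D_2+D_3)^2,\qquad x^2y=-D_1D_2(D_2+D_3),\qquad xy^2=D_1D_2^2,\\
y^3=D_2(D_1+D_3)^2-D_1D_2(D_1+D_2+D_3),\\
x^2n=-D_1(D_2+D_3)n,\qquad xyn=D_1D_2n,\qquad y^2n=-D_2(D_1+D_3)n.
\end{gather*}
The values are
$$
\begin{array}{c|cccc|ccc|ccc}
&x^3&x^2y&xy^2&y^3&x^2e_1&xye_1&y^2e_1&x^2e_2&xye_2&y^2e_2\\ \hline
\text{(a)}&8&-2&0&3&-2&0&0&-4&2&-3\\
\text{(b)}&8&-3&1&4&-2&1&-3&-3&1&-2
\end{array}
$$
Put $p=3x^2+12xy+2y^2$ in case (a), and $p=-(13x^2+35xy+y^2)$ in case (b). In both cases
$$
p\,x=p\,y=p\,S=0,\qquad p\,e_1=-6,\qquad p\,e_2=6 .
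$$
Both quadratic forms have positive discriminant, so $p=uv$ for some real linear combinations $u,v$ of $x$ and $y$.
\end{proof}

Next we match two of these blocks. For the standard facts on K3 surfaces used here, see \cite[Chapters 2, 7 and 8]{Huy}.

\begin{lemma}\label{lem:match}
There is a hyperk\"ahler structure on a K3 manifold $S$ such that both $S_+=(S,I)$ and $S_-=(S,J)$ embed in $Y$ as anticanonical surfaces, with $[\omega^I]=A_+$ and $[\omega^J]=A_-$, and such that the two resulting copies $N_\pm\subset H^2(S;\ZZ)$ of $N$ satisfy
\begin{equation}\label{eq:cross}
\langle n_+,n_-\rangle=-\lambda(n_+)\lambda(n_-),\qquad n_\pm\in N_\pm .
\end{equation}
Here $A_\pm$ is the copy of $A$ in $N_\pm$. The intersection $N_+\cap N_-$ has rank $0$ in case {\rm(a)}. In case {\rm(b)} it has rank $1$, and the two lattices meet orthogonally.
\end{lemma}

\begin{proof}
\emph{The lattice.} Equip $N_+\oplus N_-$ with the even form defined by \eqref{eq:cross}, and let $W$ be its quotient by the radical. We have $A_\pm\perp N_\mp$. Let $B$ generate the orthogonal complement of $A$ in $N$.

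In case (a), $A^2=8$ and $B=5e_1-3e_2$. Then $\lambda(B)=8$ and $\langle B,n\rangle=-9\lambda(n)$ for $n\in N$. The vectors
$$
A_+,\qquad A_-,\qquad B_+,\qquad C=B_--\tfrac89B_+
$$
are orthogonal, with squares $8$, $8$, $-72$ and $-136/9$. So $W=N_+\oplus N_-$ has signature $(2,2)$, and $W\cap A_-^\perp=N_+\oplus\ZZ B_-$.

In case (b), $A^2=12$ and $B=e_1-e_2$. Then $\lambda(B)=2$ and $\langle B,n\rangle=-2\lambda(n)$, so the radical is spanned by $B_+-B_-$. The vectors $A_+,A_-,B_+$ are orthogonal, with squares $12$, $12$ and $-4$. So $W$ has signature $(2,1)$, the lattices $N_\pm$ meet orthogonally along $\ZZ B_+$, and $W\cap A_-^\perp=N_+$.

We claim that
\begin{itemize}
\item[($*$)] no $\delta\in W\cap A_-^\perp$ with $\delta^2=-2$ is orthogonal to a vector $w\in N_+\otimes\RR$ with $w^2>0$.
\end{itemize}
The square of $me_1+ke_2$ is $2k(3m+k)$ in case (a), and $2((m+2k)^2-3k^2)$ in case (b). Reducing modulo $3$, we see that it is never $-2$. This settles case (b). In case (a) it shows that $\delta=\delta'+jC$, with $\delta'\in N_+\otimes\RR$ and $j$ a non-zero integer. Then $\delta'^2=-2+136j^2/9>0$. Since $N_+$ has signature $(1,1)$, we get $\langle\delta,w\rangle=\langle\delta',w\rangle\neq0$, as claimed.

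\emph{The K3 surface.} Every even non-degenerate lattice of rank at most $11$ and with at most three positive directions embeds primitively in the K3 lattice $L$ \cite[Theorem 1.12.4]{Nik}. Fix such an embedding of $W$. Choose $\kappa\in W^\perp\otimes\RR$ with $\kappa^2=A^2$ and outside countably many hyperplanes, so that $L\cap\kappa^\perp=W$.

By the surjectivity of the period map, there is a marked K3 surface $S_+$ with period $A_-+i\kappa$. Its Picard lattice is $W\cap A_-^\perp$. By ($*$), after changing the marking by reflections and a sign, we may assume that $A_+$ is a K\"ahler class. Yau's theorem then gives a hyperk\"ahler structure with classes $(A_+,A_-,\kappa)$. The surface $S_-=(S,J)$ has Picard lattice $W\cap A_+^\perp$ and K\"ahler class $A_-$. As $W$ is symmetric in $N_+$ and $N_-$, it only remains to embed $S_+$ in $Y$. We drop the subscripts.

\emph{The embedding.} By ($*$), the component of the positive cone of $N$ which contains $A$ consists of K\"ahler classes. Hence $e_i$ is ample when $e_i^2=2$. It is also base point free, since otherwise $e_i=2F+\Gamma$, with $F$ elliptic and $\Gamma$ a $(-2)$-curve satisfying $\langle e_i,\Gamma\rangle=0$. In case (a), $e_1$ is primitive, nef and isotropic, so it defines an elliptic pencil. We obtain a morphism $\phi$ from $S$ to $\PP^1\times\PP^2$, or to $\PP^2\times\PP^2$, which is finite because $A$ is ample. Let $S'$ be its image, and $r$ the degree of $S\to S'$.

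In case (a), if $S'$ has class $me_1+ke_2$, then $rm=2$ and $rk=3$. So $r=1$ and $S'\in|-K_Y|$.

In case (b), $h^0(A)=8<9$, so $S'$ lies on a divisor of bidegree $(1,1)$. In suitable coordinates its equation is $\sum_{i=1}^\rho z_iw_i=0$, and clearly $\rho\neq1$. The $A$-degree of any curve on $S$ is a multiple of $6=\langle A,e_i\rangle$, so all members of $|e_i|$ are irreducible and reduced. If $\rho=2$, the divisor of $z_1$ on $S$ would thus be that of $z_2$ or of $w_2$, which is absurd. So $\rho=3$ and $S'\subset Y$. If $S'$ has class $me_1+ke_2$ in $Y$, then $rm=rk=2$. If $r=2$, the first projection $S'\to\PP^2$ is birational and finite, hence an isomorphism. Then $e_1$ and $e_2$ would be proportional on $S$. So again $r=1$ and $S'\in|-K_Y|$.

In both cases $\phi$ is the normalization of a Gorenstein surface with trivial canonical bundle. The conductor ideal is isomorphic to $\omega_S\otimes\phi^*\omega_{S'}^{-1}\cong\mathcal O_S$, so it is the unit ideal. Therefore $\phi$ is an embedding.
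\end{proof}

\noindent{\bf Proof of Theorem \ref{th:nonformal}.}
Apply Lemma \ref{lem:block} to the surfaces $S_\pm\subset Y$ of Lemma \ref{lem:match}. By part ii), we obtain a matching of two building blocks $Z_\pm$, and so a $G_2$-manifold $M$. Its second Betti number is $4+\dim(N_+\cap N_-)$, which is $4$ in case (a) and $5$ in case (b). In both cases $N_\pm\cap N_\mp^\perp$ is spanned by $A_\pm$. Theorem \ref{th:TCS} then gives $b_3=69$ and $b_3=70$, respectively.

Let $a_1,a_2\in K_+$ and $a_3,a_4\in K_-$ be the images of the classes $u,v$ of the two blocks. Their lifts to the corresponding block differ from $u,v$ by multiples of $[S]$. This does not change their product, because $[S]^2=[S]u=[S]v=0$. Let $e_1^\pm\in N_\pm$ be the copies of $e_1$. By \eqref{eq:cross},
$$
\langle 6e_1^\mp,n\rangle=-6\lambda(n)\qquad\text{for } n\in N_\pm .
$$
So Lemma \ref{lem:block} iii) says that \eqref{eq:xi} holds for $a_1a_2$ and $a_3a_4$, with
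$$
\xi_+(a_1a_2)=0,\quad\xi_-(a_1a_2)=6e_1^-,\quad
\xi_+(a_3a_4)=6e_1^+,\quad\xi_-(a_3a_4)=0 .
$$
By Proposition \ref{prop:key}, both products lie in $E$, and
$$
\Lambda(a_1a_2,a_3a_4)=36\,\langle e_1^-,e_1^+\rangle=-36 .
$$
By \eqref{eq:disjoint}, $\alpha(a_2a_3)=\alpha(a_1a_4)=0$. Lemma \ref{lem:massey} now shows that $\langle a_1,a_2,a_3\rangle\neq0$, so $M$ is not formal. The last assertion of the theorem follows from case (a) and Theorem \ref{th:CN}. \hfill$\square$

\begin{remark}
Formality depends on the matching, and not only on the families of blocks. In case (a), replace the right-hand side of \eqref{eq:cross} by zero. The proof of Lemma \ref{lem:match} goes through with $C=B_-$, and the result is a formal $G_2$-manifold with $b_2=4$ and $b_3=71$. On the other hand, Theorem \ref{th:formal} implies that the manifolds of Theorem \ref{th:nonformal} do not have the real homotopy type of any perpendicular twisted connected sum. For a given non-perpendicular example in the literature, Theorem \ref{th:criterion} reduces the question to a finite computation. We have not carried out these computations.
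\end{remark}

\end{document}
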